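# All-multiplicity Kaluza-Klein couplings and correlators on AdS₅×S⁵

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute in closed form a class of tree-level $n$-point functions of IIB supergravity on AdS$_5\times S^5$, for every $n$ and arbitrary Kaluza-Klein levels. Exceptional Field Theory is known to force an $n$-point coupling to vanish unless its levels obey polygon inequalities. We show that this rule is optimal for correlators of chiral primaries. We then add a second rule, independent of the levels, which removes infinitely many further couplings of chiral primaries with a common R-symmetry polarisation. Such aligned modes superpose linearly into an exact ten-dimensional solution.

Using this solution, we derive the correlator of $n-2$ aligned chiral primaries, at arbitrary points, with any two axio-dilaton modes. We also derive their correlator with two chiral primaries of arbitrary polarisation, provided the total weight of these two exceeds that of the others by at least four. The Mellin amplitude is a sum over permutations of products of $n-3$ simple poles.

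## 1 Introduction

The interactions of Kaluza-Klein (KK) modes around an AdS vacuum determine the correlators of the dual strongly coupled CFT. They are hard to extract from ten dimensions, even for AdS$_5\times S^5$, and the difficulty grows quickly with the number of fields.

Exceptional Field Theory (ExFT) [1] organises these modes as products of five-dimensional supergravity fields with scalar harmonics of level $\ell$ [2]. Duboeuf, Malek and Samtleben [3] showed that in this basis an $n$-point coupling vanishes unless

$$\ell_i\le\sum_{j\ne i}\ell_j\quad\text{for all } i,\qquad \sum_i\ell_i\ \text{ even}.\tag{1.1}$$

This *level rule* establishes the vanishing of near-extremal couplings conjectured in [4]. Of the couplings that survive it, [3] evaluated only cubic ones. The scalar cubic formula has since been corrected and evaluated for all towers [5], and [6] develops a gauge-invariant perturbation theory with explicit results at linear order.

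Bootstrap methods have reached higher multiplicity. They give all four-point functions of chiral primaries [7, 8], all five-point functions [9], and a six-point function at the lowest level [10]. Correlators in which several operators are merged into one multi-particle operator have been obtained by probing bubbling geometries and by bootstrap [11]. For gluons on AdS$_5\times S^3$ there is a recursion in $n$ [12]. To our knowledge, no closed formula for unprotected AdS$_5\times S^5$ correlators at $n$ separate points is known for general $n$.

In this paper, we obtain such a formula. Take $m=n-2$ chiral primaries of weights $k_i$ with a common polarisation, and two of weights $p_A,p_B$ with arbitrary polarisations. For $n=4$ this is the maximally R-symmetry violating configuration of Alday and Zhou [13]. Set

$$h=\tfrac12\Big(p_A+p_B-\sum_i k_i\Big).\tag{1.2}$$

For every $m\ge1$ and every integer $h\ge2$, the connected tree-level Mellin amplitude of the unit-normalised operators is

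$$\boxed{\ \mathcal M=\mathcal N\,\delta_{AB}(\delta_{AB}+1)\sum_{a,b}\ \prod_{i=1}^m\frac{1}{(a_i-1)!\,(b_i-1)!}\ \sum_{\sigma\in S_m}\ \prod_{q=1}^{m-1}\frac1{E_{\{\sigma(1),\dots,\sigma(q)\}}}\ }\tag{1.3}$$

where

$$E_I=\sum_{i\in I}(\delta_{Ai}-a_i)+\sum_{i<j\in I}\delta_{ij},\qquad \mathcal N=\frac{\sqrt{p_Ap_Bk_1\cdots k_m}}{N^m}\,\frac{(h+m-1)!}{h!\,(h+1)!}.\tag{1.4}$$

The first sum runs over integers with

$$a_i,b_i\ge1,\qquad a_i+b_i=k_i,\qquad \sum_i a_i=p_A-h .\tag{1.5}$$

This sum is empty exactly when (1.1) fails. In this sector, (1.3) therefore contains the vanishing theorem of [3] and also evaluates the correlators that the theorem allows. The derivation uses the supergravity equations and one supersymmetric Ward identity, with no bootstrap Ansatz.

The paper is organised as follows. Section 2 recalls what we need from ExFT. In section 3, we prove the converse of the level rule and derive a second selection rule. In section 4, we construct the exact solution for aligned chiral primaries and solve the axio-dilaton equation on it to all orders. In section 5, we extract the correlators and compare them with the literature.

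## 2 ExFT couplings

### 2.1 Kaluza-Klein fluctuation Ansatz

We describe $S^5$ by $Y\cdot Y=1$ in $\mathbb R^6$. The scalar harmonics $\mathcal Y_\Sigma$ of level $\ell$ are the harmonic polynomials of degree $\ell$. Around any vacuum of SO(6) gauged supergravity, the bosonic fluctuations are written as $\Phi^{\mathcal A\Sigma}(x)\,\mathcal Y_\Sigma$, where the flat index $\mathcal A$ runs over the five-dimensional fields [2]. We use two results of [3], neither of which is affected by the corrections in [5]:

1. The linearised theory is diagonal in the level.
2. Every $n$-point vertex is a combination, with constant coefficients, of integrals $\int_{S^5}\mathcal Y_{\Sigma_1}\cdots\mathcal Y_{\Sigma_n}$ in which at most two SO(6) Killing vectors act on the harmonics.

Killing vectors preserve the level, so the second statement implies (1.1).

### 2.2 AdS₅×S⁵ spectrum

At the round sphere, level $\ell$ forms the half-BPS multiplet of weight $p=\ell+2$ [2, 14]. Its primary $\mathcal O_p$ has dimension $p$ and lies in the $[p,0,0]$ of SO(6). Its descendants $\mathcal L_p\sim Q^4\mathcal O_p$ and $\bar{\mathcal L}_p$ have dimension $\ell+4$, lie in the $[\ell,0,0]$, and are dual to the axio-dilaton.

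Euclidean AdS$_5$ is the hyperboloid $X^2=-1$ in $\mathbb R^{1,5}$. Operators depend on a null position vector $P$ and a null polarisation $y\in\mathbb C^6$. We write

$$P_{ij}=-2P_i\cdot P_j=x_{ij}^2,\qquad \beta_i=-2P_i\cdot X,\qquad y_{ij}=2\,y_i\cdot y_j,$$

and normalise $\langle\mathcal O_p\mathcal O_p\rangle=(y_{12}/P_{12})^p$ and $\langle\mathcal L_p\bar{\mathcal L}_p\rangle=y_{12}^{p-2}/P_{12}^{p+2}$. The non-extremal three-point coefficients are [15]

$$C_{p_1p_2p_3}=\sqrt{p_1p_2p_3}/N.\tag{2.1}$$

Unless stated otherwise, correlators are connected, taken at separated points, and computed in tree-level supergravity, at order $N^{2-n}$.

Fix null vectors $\nu,\bar\nu\in\mathbb C^6$ with $\nu\cdot\bar\nu=1$, and set $u=\nu\cdot Y$. We call a chiral primary *aligned* if its polarisation is $\nu/2$. At weight $k$, its ExFT wave function is $\nu_a\nu_b\,u^{k-2}$, with flat index in the $\mathbf{20}'$.

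## 3 Structure of $n$-point couplings

### 3.1 The level rule is optimal

We first show that, for $n\ge3$,

$$\langle\mathcal O_{p_1}\cdots\mathcal O_{p_n}\rangle\not\equiv0\quad\Longleftrightarrow\quad \ell_i=p_i-2\ \text{ obey (1.1)}.\tag{3.1}$$

Necessity is a corollary of [3]. Define the operators by the sources of the ExFT fields and fix the gauge level by level, so that propagators preserve the level. Root a tree diagram at leg $i$. Applying (1.1) at each vertex bounds the level of every line by the sum of the external levels above it, which gives $\ell_i\le\sum_{j\neq i}\ell_j$. The parity condition follows from the centre of SO(6). In particular, extremal correlators vanish, so the $\mathcal O_p$ are the single-particle operators of [16].

We prove sufficiency by induction, the case $n=3$ being (2.1). For $n\ge4$, order the levels as $\ell_1\ge\dots\ge\ell_n$. The shorter list

$$(\ell_1-\ell_n,\ \ell_2,\dots,\ell_{n-1})$$

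again obeys (1.1). Its parity is unchanged, and the inequality for its first entry is the original one for $\ell_1$. The inequality for $\ell_2$ follows from $\ell_1\ge\ell_2$ and $\ell_3\ge\ell_n$. The remaining entries are at most $\ell_2$.

Now project the OPE $\mathcal O_{p_1}\times\mathcal O_{p_n}$ onto the $[p,0,0]$ with $p=p_1-p_n+2$. By the unitarity bound, its most singular term comes from half-BPS operators of weight $p$. These are $\mathcal O_p$ and the products $\mathcal O_{q_1}\cdots\mathcal O_{q_r}$ with $r\ge2$ and $\sum_s q_s=p$.

The coefficient of such a product is a limit of the full correlator $\langle\mathcal O_{p_1}\mathcal O_{p_n}\mathcal O_{q_1}\cdots\mathcal O_{q_r}\rangle$ with the last $r$ operators aligned. Its disconnected parts vanish by SO(6) symmetry, since $p\neq p_1+p_n$. Its connected tree-level part vanishes because

$$\ell_n+\sum_s(q_s-2)=p_1-2r<\ell_1 .$$

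Loop corrections to this coefficient affect the $n$-point function only beyond order $N^{2-n}$.

The leading singularity is thus $C_{p_1p_np}\,\langle\mathcal O_p\mathcal O_{p_2}\cdots\mathcal O_{p_{n-1}}\rangle$. This is non-zero by (2.1) and the induction hypothesis, which proves (3.1).

### 3.2 A second selection rule

By (3.1), any further rule for chiral primaries must involve more than their levels. Consider the U(1) under which $\nu\cdot Y$ and $\bar\nu\cdot Y$ have charges $\pm1$ and the other four coordinates are neutral. Let $q_i$ be the charge of the harmonic on leg $i$. Killing vectors have charge $0$ or $\pm1$, and a vertex contains at most two of them. Around *any* vacuum of the truncation, a non-zero vertex therefore requires

$$\Big|\sum_{i=1}^n q_i\Big|\le2 .\tag{3.2}$$

At the round sphere the total charge $\sum_i(q_i+e_i)$ vanishes, where $e_i$ is the charge of the flat index. Hence $|\sum_ie_i|\le2$. An aligned chiral primary has $e=2$, and every bosonic field has $e\ge-2$. A vertex with $r$ aligned legs thus needs $2r-2(n-r)\le2$. For couplings in the ExFT basis, we conclude that

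$$2r\ge n+2\quad\Longrightarrow\quad \mathcal G(\underbrace{s_{k_1},\dots,s_{k_r}}_{\text{aligned}},\Phi_1,\dots,\Phi_{n-r})=0\tag{3.3}$$

for all levels and all bosonic fields $\Phi_i$, where $s_k$ is the field dual to $\mathcal O_k$. For example, the coupling of four aligned $s_2$ to two $s_p$ vanishes, although SO(6) and (1.1) allow it for every $p\ge4$.

Charge conservation also removes every vertex with $r\ge2$ aligned legs and just one other leg. That leg would need total charge of magnitude $\sum_i\ell_i+2r$, whereas (1.1) limits it to $\sum_i\ell_i+2$. Aligned chiral primaries therefore source no field at non-linear order, and any superposition of them solves the full equations.

## 4 Couplings of aligned modes to all orders

### 4.1 The exact solution

We can exhibit this solution directly in ten dimensions. Appendix A introduces coordinates $(u,v)$, with $v\in\mathbb C^4$, on the complexified sphere, in which

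$$dY^2=-\frac{du^2}{u^2}+u^2dv^2,\qquad \Box_{S^5}=-u\partial_u(u\partial_u+4)+u^{-2}L,\qquad L\equiv\partial_v^2 .\tag{4.1}$$

Recall the D3-brane solution [17], with constant axio-dilaton and

$$ds^2=H^{-1/2}dv^2+H^{1/2}ds_6^2,\qquad F_5\propto(1+*)\,dH^{-1}\wedge d^4v .\tag{4.2}$$

It solves the IIB equations whenever $ds_6^2$ is flat and $H$ is harmonic on it. The equations are analytic in the fields, so this remains true for complex data. We place the brane directions along $v$, inside the sphere, and choose

$$ds_6^2=-du^2+u^2ds^2_{\rm AdS},\qquad H=\frac{1+s}{u^4},\qquad s=\sum_i c_i\Big(\frac{u}{\beta_i}\Big)^{k_i}.\tag{4.3}$$

The six-dimensional Laplacian is $u^{-2}[\Box_{\rm AdS}-u\partial_u(u\partial_u+4)]$. It annihilates $H$ because $\Box_{\rm AdS}\beta^{-k}=k(k-4)\beta^{-k}$. With $f=s/u^2$, which is polynomial in $u$, the metric becomes

$$ds^2=(1+s)^{1/2}ds^2_{\rm AdS}+(1+s)^{-1/2}\big(dY^2-f\,du^2\big).\tag{4.4}$$

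We use this complex solution only as a power series in the $c_i$. Each order is regular on the real sphere. This includes the four-form potential, whose deformation is proportional to $\frac{fu}{1+s}\,\iota_{\nabla u}{\rm vol}_{S^5}$.

The term linear in $c_i$ is a neutral scalar mode in the $[k_i,0,0]$ with mass squared $k_i(k_i-4)$. It is therefore the chiral primary [14], sourced at $P_i$ with aligned polarisation.

No further sources appear at higher order. A term $\prod_{i\in S}c_i$ with $|S|\geq2$ has charge $\sum_Sk_i$, so it contains only fields with $\Delta\ge\sum_Sk_i$. It decays at generic boundary points. At distance $\epsilon$ from $P_i$ it grows at most as $\epsilon^{-k_i}$, whereas a source there would give at least $\epsilon^{-\Delta}$.

A unit source for $\mathcal O_{k_i}$ thus corresponds to

$$c_i=-(k_i-1)\,g_{k_i},\tag{4.5}$$

with constants $g_k$ that we fix in section 5.2.

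### 4.2 Couplings involving the axio-dilaton

On a background of metric and five-form, the axio-dilaton fluctuation $\psi$ is a decoupled massless scalar. Its quadratic action on (4.2) is

$$S\propto\int_{{\rm AdS}_5\times S^5}\big(\nabla\bar\psi\cdot\nabla\psi+f\,\partial_v\bar\psi\cdot\partial_v\psi\big),\tag{4.6}$$

where the measure and the first term use the undeformed metric. This is exactly linear in $f$, so all couplings of $\psi\bar\psi$ to two or more aligned modes vanish. It remains to solve

$$(\Box_{\rm AdS}+\Box_{S^5}+fL)\,\psi=0\tag{4.7}$$

with a source at $(P_A,y_A)$. We denote by $\psi_S$ the part proportional to $\prod_{i\in S}c_i$, and set $m=|S|$.

### 4.3 Solution to all orders

As in [8, 18], we use the conformal flatness of AdS$_5\times S^5$ to treat all levels together. We work at real $u>0$ and real $v$. The result will be polynomial in $Y$, and hence valid on the sphere.

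With $Z=X/u$ one has $\partial_Z^2=u^2[\Box_{\rm AdS}-u\partial_u(u\partial_u-4)]$, so (4.7) becomes

$$(\partial_Z^2+\partial_v^2+sL)\,u^4\psi=0 .\tag{4.8}$$

Each term of $s=\sum_is_i$ is a superposition of null plane waves,

$$s_i=\frac{c_i}{\Gamma(k_i)}\int_0^\infty dt_i\,t_i^{k_i-1}e^{\kappa_i\cdot Z},\qquad\kappa_i=2t_iP_i .$$

Writing $y_A=y(v_A)$ as in appendix A, the squared flat distance to the source is

$$D=(Z-P_A)^2+(v-v_A)^2=\frac{\beta_A-\Omega}{u},\qquad\Omega\equiv2\,y_A\cdot Y .$$

We solve (4.8) by the worldline method [19]. For $0<T_1<\dots<T_m<T$, define

$$K=T^{-5}\exp\Big[-\frac{(Z-P_A-2\sum_iT_i\kappa_i)^2+(v-v_A)^2}{4T}+\sum_i\kappa_i\cdot P_A+2\sum_{i<j}T_i\,\kappa_i\cdot\kappa_j\Big].$$

At fixed $T_i$ this is a multiple of a translated Gaussian, so $(\partial_T-\partial_Z^2-\partial_v^2)K=0$. Expanding the square, with $\tau_i=T_i/T$, gives

$$K=T^{-5}\exp\Big[-\frac D{4T}-\sum_it_i\Big((1-\tau_i)P_{Ai}+\tau_i\frac{\beta_i}u\Big)-4T\sum_{i<j}t_it_jP_{ij}\,\tau_i(1-\tau_j)\Big].\tag{4.9}$$

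At $T_m=T$, this equals $e^{\kappa_m\cdot Z}$ times the same expression without leg $m$.

Let $F_S$ be the integral of $K$ over the $T_i$, and over the $t_i$ with weights $c_it_i^{k_i-1}/\Gamma(k_i)$, summed over the orderings of $S$. The heat operator acts only on the upper limit $T_m=T$, so

$$(\partial_T-\partial_Z^2-\partial_v^2)F_S=\sum_{i\in S}s_i\,F_{S\setminus i}.\tag{4.10}$$

Since $L$ commutes with $s_i$, the functions $\psi_S=(4u)^{-4}\int_0^\infty dT\,L^mF_S$ solve (4.8), provided the $T$-integral converges without boundary terms. To make them explicit, substitute

$$T=\frac1{4u\lambda},\qquad\tau_i=\frac{u\xi_i}{1+u\xi_i},\qquad t_i\to(1+u\xi_i)\,t_i .$$

This gives

$$\psi_S=\int_0^\infty d\lambda\,\lambda^{3-m}\,L^me^{-\lambda(\beta_A-\Omega)}\int_0^\infty\prod_i\frac{c_i\,dt_i\,d\xi_i\;t_i^{k_i-1}(1+u\xi_i)^{k_i-2}}{4\,\Gamma(k_i)}\;e^{-W},\tag{4.11}$$

$$W=\sum_it_i(P_{Ai}+\xi_i\beta_i)+\frac1\lambda\sum_{i<j}t_it_jP_{ij}\min(\xi_i,\xi_j).$$

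We read (4.11) as a generating series for the weight of the source. Expand $e^{\lambda\Omega}$ and the polynomials $(1+u\xi_i)^{k_i-2}$. Under $P_A\to\rho P_A$, the rescaling $t_i\to t_i/\rho$, $\xi_i\to\rho\xi_i$, $\lambda\to\lambda/\rho$ leaves $W$ and $\lambda\beta_A$ unchanged. Each term is therefore homogeneous in $P_A$. Using (4.5), the part of degree $-(p_A+2)$ is the finite sum

$$\psi_S=\prod_i\Big(-\frac{g_{k_i}}4\Big)\sum_{\substack{a_i+b_i=k_i\\ a_i,b_i\ge1}}\frac{u^R\,L^m\Omega^J}{J!}\;\Phi_{h,b}(\beta_A,\beta_i),\tag{4.12}$$

where in each term

$$h=p_A-\sum_ia_i,\qquad J=h+m-2,\qquad R=\sum_i(b_i-1),$$

$$\Phi_{h,b}=\int_0^\infty d\lambda\,\lambda^{h+1}e^{-\lambda\beta_A}\int_0^\infty\prod_i\frac{dt_i\,d\xi_i\;t_i^{k_i-1}\xi_i^{b_i-1}}{(a_i-1)!\,(b_i-1)!}\;e^{-W}.\tag{4.13}$$

Only terms with $h\ge2$ occur, because $L^m\Omega^J=0$ for $0\le J<m$. Dropping the non-negative $P_{ij}$ terms from $W$ leaves elementary integrals, so

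$$0<\Phi_{h,b}\le\frac{(h+1)!}{\beta_A^{h+2}}\prod_i\frac1{P_{Ai}^{a_i}\,\beta_i^{b_i}},\tag{4.14}$$

with equality when all $P_{ij}=0$.

This also justifies the $T$-integration. Equation (4.10) holds after $P_A\to\rho P_A$, $T\to\rho T$ for all $\rho>0$, hence order by order in $1/\rho$. After applying $L^m$, each order is exponentially small as $T\to0$ and is $O(T^{-5})$ as $T\to\infty$. We may therefore integrate order by order with no boundary terms, and (4.12) solves (4.7).

### 4.4 Boundary conditions

For $S=\emptyset$, (4.12) is the bulk-to-boundary propagator

$$\psi_\emptyset=p_A(p_A^2-1)\,\Omega^{p_A-2}\,\beta_A^{-p_A-2}.\tag{4.15}$$

We must check that $\psi_S$ carries no source for $m\ge1$. The factors $u^R$ and $L^m\Omega^J$ are harmonics of levels $R$ and $J$. Their product contains only levels $|J-R|\le\ell\le J+R$, for which $\Delta=\ell+4$.

The function $\Phi_{h,b}$ is homogeneous of degree $-(J+R+4)$ in the $\beta$'s. At a generic boundary point it therefore decays as $z^{J+R+4}$ in the Poincaré coordinate $z$. This is at least as fast as the normalisable rate $z^\Delta$.

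At distance $\epsilon$ from an insertion point, a source supported there would produce growth at least $\epsilon^{-\Delta}$. By (4.14), the growth is at most $\epsilon^{-(J-R+4-2m)}$ at $P_A$, and at most $\epsilon^{-(R-J-2)}$ at $P_i$. Both exponents are smaller than $|J-R|+4\le\Delta$, so there is no such source.

A regular solution in Euclidean AdS is fixed by its sources. Hence (4.12) is the required solution.

## 5 $n$-point functions on AdS₅×S⁵

Throughout this section $y_A=y(v_A)$ and $y_B=y(v_B)$, so that $y_{Ai}=y_{Bi}=1$. Homogeneity restores the general normalisation.

### 5.1 Correlators involving the axio-dilaton

The correlator is the boundary term of (4.6) that pairs $\psi_S$ with the conjugate mode (4.15) of a source at $(P_B,y_B)$. The $f$-term contains no radial derivative and does not contribute to it.

The pairing selects the coefficient of $z^{\ell_B+4}$ at level $\ell_B=p_B-2$. By section 4.4, only terms with $J+R=\ell_B$ contribute. This condition sets $h$ to the value (1.2) and restricts the sum to (1.5).

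Appendix A shows that the pairing evaluates these terms at $X\to P_B$ and $Y\to y_B$, up to a constant independent of the level. Applied to (4.15), it gives the two-point norm $p(p^2-1)$. Dividing by the norms and using (A.3), we find

$$\Big\langle\mathcal L_{p_A}\bar{\mathcal L}_{p_B}\prod_{i=1}^m\mathcal O_{k_i}\Big\rangle=\frac{\prod_ig_{k_i}}{\sqrt{p_A(p_A^2-1)\,p_B(p_B^2-1)}}\,\frac{(h+m-1)!}{(h-2)!\,(h-1)!}\;y_{AB}^{h-2}\sum_{a,b}\Phi_{h,b}(P_{AB},P_{Bi}).\tag{5.1}$$

SO(6) symmetry requires $h$ to be an integer with $h\ge2$ here, so (5.1) covers all weights. It vanishes in the extremal case $p_A=p_B+\sum_ik_i$, as required for descendants of single-particle operators.

### 5.2 Correlators of chiral primaries

We now pass from $\mathcal L_p$ to $\mathcal O_p$ by supersymmetry, a strategy used at four points in [11]. In analytic superspace [20], the multiplet is a field $\mathcal O_p(x,v,\theta,\bar\theta)$ whose four arguments are $2\times2$ matrices. Its $\theta^4$ and $\bar\theta^4$ components are proportional to $\mathcal L_p$ and $\bar{\mathcal L}_p$.

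An aligned primary has the highest U(1) charge in its multiplet. At any position, it is annihilated by the sixteen supercharges that raise this charge. These act on the other two operators, without weight factors, as

$$\delta\theta=\varepsilon+x\eta,\qquad\delta\bar\theta=\bar\varepsilon+\bar\eta x,\qquad\delta v=\bar\eta\theta+\bar\theta\eta,\qquad\delta x=0 .$$

They preserve $\hat v=v_{AB}-\bar\theta_{AB}\,x_{AB}^{-1}\theta_{AB}$. Since $x_{AB}$ is invertible, they can set all sixteen odd coordinates of $A$ and $B$ to zero. The supercorrelator is therefore its lowest component with $v_{AB}$ replaced by $\hat v$.

By SO(6) symmetry, that component is $y_{AB}^h\propto(\det v_{AB})^h$ times a function of the positions. Its $\theta_A^4\bar\theta_B^4$ term is obtained by applying $(\det\partial_v)^2/(\det x_{AB})^2$, up to a universal constant. Cayley's identity $\det\partial_v\,(\det v)^h=h(h+1)(\det v)^{h-1}$, used twice, produces the factor $h^2(h^2-1)$. The case $m=0$, where $h=p$, fixes the norms of the descendants. Thus

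$$\Big\langle\mathcal L_{p_A}\bar{\mathcal L}_{p_B}\prod_i\mathcal O_{k_i}\Big\rangle=\frac{h^2(h^2-1)}{p_Ap_B\sqrt{(p_A^2-1)(p_B^2-1)}}\;\frac{\big\langle\mathcal O_{p_A}\mathcal O_{p_B}\prod_i\mathcal O_{k_i}\big\rangle}{y_{AB}^2P_{AB}^2}.\tag{5.2}$$

For $h\ge2$ we can solve (5.1) and (5.2) for the correlator of primaries. When $m=1$, (4.14) is an equality and the three-point coefficient comes out as $\sqrt{p_Ap_B}\,g_k$. This reproduces the dependence of (2.1) on $p_A$ and $p_B$, and fixes

$$g_k=\sqrt k/N .$$

No free constant remains. For all $m\ge1$ and $h\ge2$,

$$\boxed{\ \Big\langle\mathcal O_{p_A}\mathcal O_{p_B}\prod_{i=1}^m\mathcal O_{k_i}\Big\rangle=\mathcal N\;y_{AB}^h\,P_{AB}^2\sum_{a,b}\Phi_{h,b}(P_{AB},P_{Bi})\ }\tag{5.3}$$

with $\mathcal N$ given in (1.4) and the sum over (1.5).

Every $\Phi_{h,b}$ is positive. The correlator is thus non-zero precisely when (1.5) has a solution, which means

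$$|p_A-p_B|\le\sum_ik_i-2m .$$

This is the level rule. SO(6) symmetry alone would allow $|p_A-p_B|\le\sum_ik_i$.

### 5.3 Mellin amplitude

We define the Mellin amplitude [21] by writing (5.3) as

$$y_{AB}^h\int[d\delta]\;\mathcal M\prod_{\text{pairs}}\Gamma(\delta)\,P^{-\delta}.$$

The $\delta$'s at each point sum to its dimension. The measure contains a factor $d\delta/2\pi i$ for each $\delta_{ij}$ between aligned legs and for $m-1$ of the $\delta_{Bi}$.

Apply $e^{-w}=\int\frac{d\delta}{2\pi i}\Gamma(\delta)w^{-\delta}$ to each $P_{ij}$ term in (4.13). The $\lambda$-integral then gives

$$\Gamma(\delta_{AB}+2)\,P_{AB}^{-\delta_{AB}-2},\qquad\delta_{AB}=h+\sum_{i<j}\delta_{ij},$$

which accounts for the factor $\delta_{AB}(\delta_{AB}+1)$ in (1.3). Each $t_i$-integral gives a power of $P_{Ai}+\xi_iP_{Bi}$. Splitting it with the Mellin-Barnes formula introduces $\delta_{Ai}$ and $\delta_{Bi}$, with $\delta_{Ai}+\delta_{Bi}+\sum_{j\neq i}\delta_{ij}=k_i$.

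In the sector $\xi_1<\dots<\xi_m$, we are left with $\int\prod_i\xi_i^{\gamma_i-1}d\xi_i$, where

$$\gamma_i=b_i-\delta_{Bi}-\sum_{j>i}\delta_{ij}=\delta_{Ai}-a_i+\sum_{j<i}\delta_{ij}.$$

The partial sums are $\gamma_1+\dots+\gamma_q=E_{\{1,\dots,q\}}$. Integrating over the ratio $\xi_q/\xi_{q+1}\in(0,1)$ therefore gives $1/E_{\{1,\dots,q\}}$. The integral over $\xi_m$ imposes $E_{\{1,\dots,m\}}=0$, which yields the constraints at $A$ and $B$. Summing over the $m!$ sectors proves (1.3).

Each term has its own contour, on which every $\delta$ and every $E_I$ in its denominator has positive real part. One such contour is ${\rm Re}\,\delta_{ij}={\rm Re}\,E_I=\epsilon$ for small $\epsilon>0$.

As an example, take all $k_i=2$ and $p_A=p_B=p\ge m+2$. Then $a_i=b_i=1$, and with $I_q=\{\sigma(1),\dots,\sigma(q)\}$,

$$\mathcal M_{pp2\cdots2}=\frac{2^{m/2}\,p!\;\delta_{AB}(\delta_{AB}+1)}{N^m\,(p-m)!\,(p-m+1)!}\sum_{\sigma\in S_m}\prod_{q=1}^{m-1}\Big(\sum_{i\in I_q}\delta_{Ai}+\sum_{i<j\in I_q}\delta_{ij}-q\Big)^{-1}.\tag{5.4}$$

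### 5.4 Comparison with the literature

**Four points.** For $m=2$, the constraint $E_{\{1,2\}}=0$ gives $E_{\{1\}}+E_{\{2\}}=-\delta_{12}$, so

$$\mathcal M=-\frac{\sqrt{p_Ap_Bk_1k_2}}{N^2\,h!}\sum_{a,b}\frac1{\prod_i(a_i-1)!\,(b_i-1)!}\;\frac{\delta_{12}\,\delta_{AB}(\delta_{AB}+1)}{(\delta_{A1}-a_1)(\delta_{A2}-a_2)}.\tag{5.5}$$

The known result [7, 8] is quoted in equations (12)–(15) of [9]. It is a superconformal prefactor acting on the reduced amplitude

$$-\frac1{(\rho_{12}-1)(\rho_{A1}-1)(\rho_{A2}-1)},\qquad\rho_{ij}=\delta_{ij}-n_{ij},$$

summed against $\prod y_{ij}^{n_{ij}}/n_{ij}!$. Unit normalisation supplies the factor $\sqrt{p_Ap_Bk_1k_2}/N^2$.

For aligned legs, the prefactor reduces to $P_{12}^2P_{AB}^2$, and the exponents are $n_{12}=0$, $n_{AB}=h$, $n_{Ai}=a_i-1$, $n_{Bi}=b_i-1$. The prefactor shifts $\delta_{12}$ and $\delta_{AB}$ by two and multiplies by $\delta_{12}(\delta_{12}+1)\delta_{AB}(\delta_{AB}+1)$. The result is (5.5) for all weights, including the sign.

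**A protected limit for every $n$.** When the aligned operators coincide, they form a half-BPS multi-particle operator. The correlator becomes a three-point function, which is not renormalised [22]. In this limit (4.14) is an equality, and each solution of (1.5) contributes

$$\frac{\sqrt{p_Ap_Bk_1\cdots k_m}}{N^m}\,\frac{(h+m-1)!}{h!}\,\Big(\frac{y_{AB}}{P_{AB}}\Big)^h\prod_i\frac1{P_{Ai}^{a_i}P_{Bi}^{b_i}}.\tag{5.6}$$

We can compare this with free $\mathcal N=4$ super Yang-Mills. Aligned operators do not contract with each other. Diagrams in which one of them attaches only to $A$, or only to $B$, cancel for single-particle operators [16]. The remaining planar diagrams have $h$ propagators joining $A$ to $B$, while operator $i$ is joined to $A$ by $a_i\ge1$ propagators and to $B$ by $b_i\ge1$.

There are $(h+m-1)!/h!$ cyclic arrangements of the $h$ identical propagators and the $m$ distinct operators. Rotating the traces and dividing by their norms gives $\sqrt{p_Ap_Bk_1\cdots k_m}/N^m$. This agrees with (5.6) for every $n$ and all weights.

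**The cases $h=0,1$.** Here both sides of (5.2) vanish, so our derivation does not determine the correlator of primaries. Formula (5.3) nevertheless remains finite, and both comparisons above still succeed. It therefore holds for $n\le4$. For $n\ge5$ we conjecture that it holds at $h=0,1$, but we have not proved this.

## 6 Conclusion

In this paper, we sharpened the level rule of [3] to a necessary and sufficient condition for tree-level correlators of chiral primaries on AdS$_5\times S^5$, and found a second rule that removes couplings arbitrarily far from extremality. For aligned chiral primaries, we summed the surviving interactions. This gave the $n$-point functions (5.1) and (5.3), and the Mellin amplitude (1.3), at arbitrary multiplicity and KK level.

In this sector, all levels of the two unaligned operators descend from the single flat ten-dimensional equation (4.8). This resembles the hidden conformal symmetry found at four points in [8]. The exchange of AdS$_5$ and $S^5$ in (4.3) likewise recalls the $\mathbb Z_2$ symmetry of Mellin amplitudes used in [9].

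Several questions remain. One is a proof of (5.3) for $h=0,1$. Another is the extension to general polarisations. At four points the aligned limit determines the full amplitude [13], and at higher points (1.3) gives a condition that any bootstrap must meet. We have not compared it with the five-point expression of [9]. Finally, the construction of section 4.1 suggests describing the aligned sectors of AdS$_4\times S^7$ and AdS$_7\times S^4$ by M5- and M2-brane harmonic functions respectively.

## A Harmonics

Let $v\in\mathbb C^4$ be orthogonal to $\nu$ and $\bar\nu$. We parametrise the complexified sphere and the null polarisations by

$$Y=u(\bar\nu+v)+\frac{1-u^2v^2}{2u}\,\nu,\qquad y(v)=\bar\nu+v-\frac{v^2}2\,\nu .\tag{A.1}$$

This gives (4.1), together with

$$y_{AB}=-(v_A-v_B)^2,\qquad\Omega=2\,y_A\cdot Y=u^{-1}-u\,(v-v_A)^2 .\tag{A.2}$$

For an orthonormal basis $e_I$ of $\mathbb C^4$, we have $\partial Y/\partial v^I=(\nu\cdot Y)e_I-(e_I\cdot Y)\nu$. The $\partial/\partial v^I$ are thus complex rotations, so $L$ preserves levels and commutes with $u$.

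On the null cone, these rotations translate the argument of $y(v)$. Using $\partial_v^2(v^2)^J=4J(J+1)(v^2)^{J-1}$, we find for $J=h+m-2$

$$\frac{u^RL^m\Omega^J}{J!}\bigg|_{Y=y_B}=(-4)^m\,\frac{(h+m-1)!}{(h-2)!\,(h-1)!}\;y_{AB}^{h-2}.\tag{A.3}$$

For the boundary pairing of section 5.1, let $\mathcal P$ be a homogeneous polynomial of degree $\ell$, and let $\Delta=\ell+4$. Then

$$\int_{S^5}(2y_B\cdot Y)^\ell\,\mathcal P(Y)=\frac{2\pi^3\,\mathcal P(y_B)}{(\ell+1)(\ell+2)},\qquad\beta_B^{-\Delta}\to\frac{\pi^2\,\Gamma(\Delta-2)}{\Gamma(\Delta)}\,z^{4-\Delta}\,\delta^4(x-x_B).$$

Multiplying these two coefficients by the Wronskian $2\Delta-4$ and by the prefactor $(\ell+3)!/\ell!$ of (4.15) gives $4\pi^5$, independently of $\ell$.
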